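\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{{\bf r}}
\newcommand{\bq}{{\bf q}}

\begin{document}

\title{Absence of a critical transverse force in the moving glass at high driving forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the zero-temperature response of a driven vortex system to a force perpendicular to its channels of motion. The moving glass theory of Giamarchi and Le Doussal predicts a critical transverse force at every velocity, and simulations have been taken to confirm it. We prove that in the moving glass equation with bounded random pinning this force is exactly zero above an explicit velocity, and we bound the transverse mobility from both sides. In a periodic cell the mean threshold is at most of the order of the inverse cell length. For Gaussian pinning it decays faster than any power of the velocity. The mobility bounds persist for decoupled channels with arbitrary prescribed phase slip. For the full vortex equations of motion we show that transverse pinning would require shear waves to be amplified by a factor proportional to the velocity.
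\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Experiments,\cite{Pardo98} simulations\cite{Moon96,Ryu96} and theory\cite{Koshelev94,Giamarchi96,LeDoussal98,Balents98} agree that a vortex system regains order when it is driven rapidly over random pinning. Giamarchi and Le Doussal\cite{Giamarchi96,LeDoussal98} proposed that the ordered state is a moving glass. Its vortices follow rough channels, and the pattern of channels is itself pinned, so that at zero temperature a force perpendicular to the drive causes no transverse motion until it exceeds a critical value $F_c$. From a collective pinning estimate and a functional renormalization group analysis of their moving glass equation they predicted that $F_c$ is positive at every velocity $v$. At large $v$ it should fall off as $v^{-2}$ in two dimensions and exponentially in three.

The same equation is used for elastically coupled channels, the Moving Bragg Glass (MBG), and for decoupled channels, the Moving Transverse Glass (MTG). Fangohr, Cox and de Groot\cite{Fangohr01} tested this numerically. They found that dislocations let the channels slip past each other without any vortex leaving its channel, and they observed transverse de-pinning in both phases. They concluded that the dislocations leave the moving glass description, and with it $F_c$, intact. Transverse thresholds have been reported in other simulations\cite{Moon96,Ryu96,Olson00,Fangohr01b} and in experiments,\cite{Lefebvre08} and are by now a standard signature of these phases.\cite{Reichhardt17}

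In this work we show that the moving glass equation does not have the threshold attributed to it. If the curvature of the pinning potential is bounded, then $F_c=0$ for all velocities above an explicit value $v_*$. The reason is simple. In a random medium a transverse force is equivalent to a tilt of the channels. For $v>v_*$ every deformation of the channels is carried downstream, and a tilted pattern which is carried downstream moves sideways. We turn this into a proof which needs no expansion in the disorder and holds at all times.

Sec.~\ref{secmodel} defines the model. Sec.~\ref{secresponse} states the results (\ref{secoverview}), bounds the spreading of perturbations (\ref{secspreading}), and treats the mobility (\ref{secmobility}), pinned states (\ref{secpinned}), periodic cells (\ref{secperiodic}) and Gaussian pinning (\ref{secgauss}). In Sec.~\ref{secdecoupled} we include dislocations, first with prescribed motion (\ref{secslip}) and then in the full vortex dynamics (\ref{secfull}). We conclude in Sec.~\ref{secconclusions}. Two technical steps are given in the appendices.

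\section{The model}\label{secmodel}

\subsection{Equation of motion}

The vortices move along $x$ with velocity $v>0$ in channels of spacing $a$. The transverse displacement $u(\br,t)$ of the channels at the laboratory position $\br=(x,y)$ obeys the moving glass equation\cite{Giamarchi96,LeDoussal98}
\begin{equation}
\begin{gathered}
\cD u=F(\br,u)+f,\\
\cD=\eta(\partial_t+v\partial_x)-c_x\partial_x^2-c_y\partial_y^2 .
\end{gathered}
\label{eqmg}
\end{equation}
Here $\eta$ is the viscosity, $c_x,c_y>0$ are elastic constants and $f$ is the applied transverse force. The pinning force is a locally finite sum over pins at ${\bf R}_k=(X_k,Y_k)$,
\begin{equation}
F(\br,u)=\sum_k g_k(\br-{\bf R}_k,\,u-\beta_k).
\label{eqpins}
\end{equation}
We make three assumptions.

(i) Each $g_k$ is smooth, has period $a$ in its second argument, and vanishes for $|x-X_k|>\xi$. The phases $\beta_k$ are uniform on $[0,a)$ and independent of each other and of all $g_k$ and ${\bf R}_k$.

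(ii) There are constants $F_0$ and $\kappa$ such that, for all $\br$,
\begin{equation}
|F|\le F_0,\qquad \sum_k\max_u|\partial_u g_k(\br-{\bf R}_k,u)|\le\kappa .
\label{eqkappa}
\end{equation}

(iii) The distribution of $F$ is homogeneous and ergodic in $\br$, and is invariant under $F(\br,u)\to-F(\br,-u)$.

An example is $g_k=A_k\,\varphi(\br-{\bf R}_k)\sin[2\pi(u-\beta_k)/a]$, with a smooth bump $\varphi$, bounded independent and identically distributed amplitudes $A_k$, and pins on a randomly shifted grid. The correlator of $F$ is then periodic in $u-u'$ and short-ranged in $\br-\br'$. This correlator is the only property of the disorder which enters the predicted value of $F_c$.

\subsection{Observables}

Let $u^f$ be the solution of Eq.~(\ref{eqmg}) which starts from $u=0$, and let $m(f,t)=\overline{u^f(\br,t)}$, where the bar is the disorder average. By the ergodic theorem $m$ is also the center-of-mass displacement of a single infinite sample. By (iii), $m(0,t)=0$. For $\delta,t>0$ we define the transverse mobility
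\begin{equation}
\mu(f,\delta,t)=\frac{m(f+\delta,t)-m(f,t)}{\delta\,t},
\label{eqmudef}
\end{equation}
which equals $1/\eta$ without pinning.

We call a pattern \emph{untilted} if $u(\br)/|\br|\to0$ as $|\br|\to\infty$. This allows any roughness exponent below one. It excludes a uniform rotation of the channels, for which the vortices would have a transverse velocity $v\,\partial_xu$ even if the pattern were static. A \emph{pinned state} is an untilted static solution of Eq.~(\ref{eqmg}). The critical transverse force $F_c$ is the smallest non-negative number such that there is no pinned state for $|f|>F_c$.

\section{The transverse response}\label{secresponse}

\subsection{Overview}\label{secoverview}

The results are collected in Tab.~\ref{taboverview}. The relevant velocity for Eq.~(\ref{eqmg}) is
\begin{equation}
v_*=\frac{2\sqrt{c_x\kappa}}{\eta}.
\label{eqvstar}
\end{equation}
Our main result is that for all $f$, all $\delta>0$ and all $t>0$
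\begin{equation}
\mu_-\equiv\frac{v-v_*}{\eta v+\kappa\xi}\;\le\;\mu(f,\delta,t)\;\le\;\frac{v+v_*}{\eta v-\kappa\xi},
\label{eqmain}
\end{equation}
where the upper bound requires $\eta v>\kappa\xi$. Both bounds tend to $1/\eta$ at large $v$, uniformly in the force.

The absence of pinning does not depend on averaging or on the history of the sample. Let $v>v_*$. Then, with probability one, for every $f>0$ and every untilted initial pattern,
\begin{equation}
\limsup_{t\to\infty}\frac{u({\bf 0},t)}{t}\ge\mu_-f>0 .
\label{eqas}
\end{equation}
The initial pattern may depend on the disorder, so it can be one in which the channels are already established. The mirror statement holds for $f<0$. Hence
\begin{equation}
F_c=0\qquad\text{for }v>v_* .
\label{eqfc}
\end{equation}
The condition can also be written as $\kappa<\eta^2v^2/4c_x$. At any given velocity the threshold is therefore absent in the weak pinning limit, for which the collective theory was designed. The proofs apply equally with two transverse directions, so Eqs.~(\ref{eqmain})--(\ref{eqfc}) also hold in three dimensions.

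\begin{table*}
\begin{ruledtabular}
\begin{tabular}{llll}
System & Condition & Result & Sec.\\ \hline
Moving glass equation, bounded pinning & $v>v_*$ & $F_c=0$, mobility bounds (\ref{eqmain}) & \ref{secmobility}, \ref{secpinned}\\
The same in a periodic cell of length $L_x$ & $v>v_*$ & mean threshold $\le(\eta v+\kappa\xi)a/2L_x$ & \ref{secperiodic}\\
Gaussian pinning on a grid & $\eta v\xi>2c_x$ & $F_c\le C\exp(-C'v^2)$ & \ref{secgauss}\\
Channels with prescribed phase slip & $v_->v_*'$ & no plateau, mobility bounds (\ref{eqslipbound}) & \ref{secslip}\\
Full vortex dynamics & bounded forces & pinning requires amplification (\ref{eqampl}) & \ref{secfull}\\
\end{tabular}
\end{ruledtabular}
\caption{Overview of the results. For two dimensions the moving glass theory\cite{Giamarchi96} predicts $F_c\propto v^{-2}$ at large $v$.\label{taboverview}}
\end{table*}

Three earlier works come closest. Balents, Marchetti and Radzihovsky\cite{Balents98} argued that the response of the moving smectic is linear at finite temperature, and that permeation of vortices between the channels adds a further linear term. Eq.~(\ref{eqmg}) contains neither effect. Granato \emph{et al.}\cite{Granato11} found numerically, in a phase-field-crystal model, a threshold which decreases with system size, and suggested that defects might be responsible. Haga\cite{Haga18} studied the static patterns by treating $x$ as a time variable, and associated the cusp of the renormalized disorder with a multiplicity of such patterns. For interfaces without convection there are proofs that pinned states are absent at sufficiently large force.\cite{Coville,Dondl} We know of no earlier proof for Eq.~(\ref{eqmg}) at arbitrarily small force.

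Our tools are known separately. They are the no-passing rule,\cite{Middleton92} the statistical tilt symmetry,\cite{Schulz88} which we need in an approximate form, and the linear spreading speed of front propagation.\cite{Saarloos03} The exponential weight used below is the one which appears in the delocalization transition of Hatano and Nelson.\cite{Hatano96}

\subsection{Spreading of perturbations}\label{secspreading}

We call $\psi$ a subsolution at force $f$ if $\cD\psi\le F(\br,\psi)+f$, and $\chi$ a supersolution if it obeys the opposite inequality. Both are taken to grow at most linearly in $|\br|$ on bounded time intervals. A \emph{barrier} is a function $B\ge0$ with $\cD B\ge\kappa B$. Appendix~\ref{appcomparison} shows that
\begin{equation}
\psi-\chi\le B\ \text{ at }t=0\ \Longrightarrow\ \psi-\chi\le B\ \text{ for all }t .
\label{eqcomp}
\end{equation}
The case $B=0$ is the no-passing rule.

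Let $\gamma=\sqrt{\kappa/c_x}$, so that $\eta\gamma v_*=c_x\gamma^2+\kappa$. Substitution shows that for any $x_0$ the functions
\begin{equation}
B_\pm=\exp\{\pm\gamma[x-x_0-(v\mp v_*)t]\}
\label{eqbarrier}
\end{equation}
satisfy $\cD B_\pm=\kappa B_\pm$. Thus the difference between two solutions which initially differ only in a bounded region is confined, up to exponential tails, between fronts moving with velocities $v-v_*$ and $v+v_*$. For $v>v_*$ it decays exponentially at every fixed position, however large it was at first.

This shows where the collective pinning estimate fails. That estimate finds the size of a domain over which the displacements reach the range of the pinning force. It then assumes that such a domain has several metastable positions. For $v>v_*$ a domain which has been pushed to another position does not stay there, whatever its size.

\subsection{Transverse mobility}\label{secmobility}

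We first relate a tilt to a force. Let $\ell(x)$ be a linear function with slope $s>0$ and any intercept. Let $F^\ell$ be the pinning force obtained by replacing each phase $\beta_k$ by $\beta_k-\ell(X_k)$. By (i), $F^\ell$ has the same distribution as $F$. The arguments of $g_k$ in $F(\br,u+\ell(x))$ and in $F^\ell(\br,u)$ differ by $s(x-X_k)$, and only pins with $|x-X_k|\le\xi$ contribute. Eq.~(\ref{eqkappa}) therefore gives
\begin{equation}
|F(\br,u+\ell(x))-F^\ell(\br,u)|\le s\kappa\xi .
\label{eqtilt}
\end{equation}

Let $\tilde u^f$ be the solution with pinning $F^\ell$, force $f$ and flat initial state. Its average is $m(f,t)$. By Eq.~(\ref{eqtilt}) the tilted pattern $\psi=\tilde u^f+\ell$ satisfies
\begin{equation}
|\cD\psi-F(\br,\psi)-f-\eta vs|\le s\kappa\xi .
\label{eqpsi}
\end{equation}
In the original disorder $F$ it is thus a subsolution at force $f+s(\eta v+\kappa\xi)$ and a supersolution at force $f+s(\eta v-\kappa\xi)$.

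For the lower bound we choose
\[
s=\frac{\delta}{\eta v+\kappa\xi},\qquad \ell(x)=s\,(x-x_0+1/\gamma).
\]
At $t=0$ we have $\psi-u^{f+\delta}=\ell\le(s/\gamma)B_+$, because $1+z\le e^z$. By Eq.~(\ref{eqcomp}), $\psi-u^{f+\delta}\le(s/\gamma)B_+$ at all times. Wherever $x-x_0\le(v-v_*)t$ we have $B_+\le1$, and there
\begin{equation}
u^{f+\delta}(\br,t)\ge\tilde u^f(\br,t)+s\,(x-x_0).
\label{eqkey}
\end{equation}
Given $\br$ and $t$ we take $x_0=x-(v-v_*)t$, which does not depend on the disorder. Averaging Eq.~(\ref{eqkey}) gives
\[
m(f+\delta,t)\ge m(f,t)+s(v-v_*)t,
\]
which is the lower bound in Eq.~(\ref{eqmain}).

For the upper bound we choose $s=\delta/(\eta v-\kappa\xi)$ and $\ell(x)=s(x-x_0-1/\gamma)$. Now $\psi$ is a supersolution at force $f+\delta$, and initially $u^{f+\delta}-\psi=-\ell\le(s/\gamma)B_-$. We apply Eq.~(\ref{eqcomp}) with $x_0=x-(v+v_*)t$, where $B_-=1$, and find
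\[
u^{f+\delta}(\br,t)\le\tilde u^f(\br,t)+s(v+v_*)t .
\]
Averaging completes the proof of Eq.~(\ref{eqmain}).

\subsection{Pinned states}\label{secpinned}

We now prove Eq.~(\ref{eqas}), beginning with the flat initial state. Let $p_t$ be the normalized Gaussian kernel of $\cD$. Then
\[
u^f(\cdot,t)=\eta^{-1}\!\int_0^t p_{t-\tau}*[F(\cdot,u^f(\cdot,\tau))+f]\,d\tau .
\]
The bracket is bounded and $\int|\nabla p_t|\le Ct^{-1/2}$. (Here and below $C$ denotes a constant which may change from line to line.) It follows that $|u^f|\le Ct$ and $|\nabla u^f|\le C\sqrt t$.

The quantity $U(f)=\limsup_{t\to\infty}u^f(\br,t)/t$ is therefore independent of $\br$. It is unchanged by a translation of the disorder, and by ergodicity it is almost surely constant. Since $u^f/t$ is bounded, Fatou's lemma and Eq.~(\ref{eqmain}) give, for $f>0$,
\begin{equation}
U(f)\ge\limsup_{t\to\infty}m(f,t)/t\ge\mu_-f .
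\label{eqU}
\end{equation}
With probability one this holds for all rational $f>0$. It then holds for all $f>0$, because $u^f$ increases with $f$ by the no-passing rule.

Next let $\chi$ be any solution, or supersolution, at force $f$ with an untilted initial pattern. For each $\epsilon>0$ there is a number $A$ such that $\chi(\br,0)\ge-A-\epsilon(|x|+|y|)$. For any integer $N$ the function $u^f-Na$ is a solution. Using $z\le(\epsilon/\gamma)e^{\gamma z/\epsilon}$ we obtain, at $t=0$,
\begin{equation}
u^f-Na-\chi\le\frac{\epsilon}{\gamma}\,e^{\gamma(A-Na)/\epsilon}\sum_{\pm,\pm}e^{\gamma(\pm x\pm y+v_1t)} .
\label{eqhistory}
\end{equation}
The right-hand side is a barrier if $v_1$ is a sufficiently large constant, independent of $\epsilon$. Eq.~(\ref{eqhistory}) then holds for all $t$ and $N$. Given $t$, we take the smallest $N$ with $Na\ge A+\epsilon v_1t$ and find
\[
\chi({\bf 0},t)\ge u^f({\bf 0},t)-\epsilon v_1t-A-a-4\epsilon/\gamma .
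\]
As $\epsilon$ is arbitrary, $\limsup\chi({\bf 0},t)/t\ge U(f)$. Together with Eq.~(\ref{eqU}) this proves Eqs.~(\ref{eqas}) and (\ref{eqfc}). It also shows that for $f>0$ there is no untilted static supersolution, a fact which we use in Sec.~\ref{secgauss}.

\subsection{Periodic boundary conditions}\label{secperiodic}

In a periodic cell a deformation which leaves at the downstream edge returns at the upstream edge, and the channels can lock. We bound the resulting threshold for $v>v_*$.

Let the pins in an $L_x\times L_y$ cell satisfy (i), (ii) and the symmetry in (iii), and continue them periodically. Let $f_+$ be the supremum of the forces for which $u^f({\bf 0},t)$ is bounded above, and $f_-$ the infimum of those for which it is bounded below. Both lie in $[-F_0,F_0]$. A static periodic pattern, shifted by multiples of $a$, bounds $u^f$ from both sides. All pinned forces therefore lie in $[f_-,f_+]$.

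We have $f_-\le f_+$. Indeed, the spatial variation of $u^f$ across the cell is bounded uniformly in time, because the force is bounded and the periodic kernel relaxes exponentially. If $u^f$ is unbounded above, then $u^f\ge a$ everywhere at some time $T$. No-passing gives $u^f(t+T)\ge u^f(t)+a$, so $u^f$ is bounded below.

Now use Eq.~(\ref{eqkey}) with $s=a/L_x$ and $x_0=-NL_x$, where $N$ is an integer. Since $\ell$ changes by $a$ across the cell, $F^\ell$ is periodic, has the distribution of $F$, and does not depend on $N$. With $\delta=(\eta v+\kappa\xi)a/L_x$ we obtain
\[
u^{f+\delta}({\bf 0},t)\ge\tilde u^f({\bf 0},t)+a\lfloor(v-v_*)t/L_x\rfloor .
\]
If $\tilde u^f$ is bounded below, then $u^{f+\delta}$ is unbounded above. Hence $f_+[F]\le f_-[F^\ell]+\delta$. Averaging, and using the symmetry $\overline{f_-}=-\overline{f_+}$, we find
\begin{equation}
\overline{f_+}=\tfrac12\,\overline{(f_+-f_-)}\le\frac{(\eta v+\kappa\xi)\,a}{2L_x}
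\label{eqcell}
\end{equation}
for every width $L_y$.

At high velocities the mean threshold is thus at most a fraction of about $a/2L_x$ of the driving force. For a nearly square cell of 3000 vortices this is $0.8\%$. The threshold in Ref.~\onlinecite{Fangohr01b} at unit driving force is roughly $0.2\%$ of the drive. It was judged to be independent of size from systems of 1000 to 3000 vortices, which span less than a factor of two in length. A threshold of this magnitude is compatible with $F_c=0$. We have not determined whether these simulations, or the experiments of Ref.~\onlinecite{Lefebvre08}, lie above $v_*$.

\subsection{Gaussian pinning}\label{secgauss}

Gaussian disorder violates (ii) at rare sites. We show that these cannot restore the predicted power law.

We regularize the delta-correlated model on a square grid of spacing $\xi$. Thus $\cD=\eta\partial_t-\cL$, with
\[
\cL u_\br=-\frac{\eta v}{\xi}(u_\br-u_{\br-\xi\hat{\bf x}})+(c_x\nabla_x^2+c_y\nabla_y^2)u_\br ,
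\]
where $\nabla^2_{x}$ and $\nabla^2_y$ are the usual second difference quotients. The forces $F_\br(u)$ are independent copies of a smooth, centered, stationary Gaussian process of period $a$. We claim that for $\eta v\xi>2c_x$, with probability one,
\begin{equation}
F_c\le C\exp(-C'v^2),
\label{eqgauss}
\end{equation}
where $C,C'>0$ do not depend on $v$.

Set $\kappa=\eta v/4\xi$. We call a site weak if $\max|F'_\br|\le\kappa$ and $\max|F_\br|\le\kappa a$, and strong otherwise. Let $F^{\rm w}_\br$ equal $F_\br$ on weak sites and zero on strong sites. Let $h_\br$ equal $\max|F_\br|$ on strong sites and zero on weak sites. Then $F_\br+h_\br\ge F^{\rm w}_\br$. The maximum of an almost surely bounded Gaussian process has Gaussian tails (the Borell--TIS inequality\cite{Adler07}), so $\bar h\le C\exp(-C'v^2)$.

The lower bound of Sec.~\ref{secmobility} and all of Sec.~\ref{secpinned} apply to $F^{\rm w}$, with two changes. Each force acts at a single point, so the error in Eq.~(\ref{eqtilt}) is zero. The barrier $B_+$ has $\gamma=(\ln2)/\xi$, and $v-v_*$ is replaced by
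\[
\frac{1}{\ln 2}\left(\frac v4-\frac{c_x}{2\eta\xi}\right)>0,
\]
as one checks by substitution. Hence $F^{\rm w}$ almost surely has no untilted static supersolution at any positive force.

Appendix~\ref{appstrong} constructs an untilted field $\Phi$, depending only on $h$, with $\cL\Phi=h-\bar h$. Suppose that $u$ is a pinned state at a force $f>\bar h$. Then $\chi=u-\Phi$ is untilted and static, and
\[
\cD\chi=F_\br(u)+f+h_\br-\bar h\ge F^{\rm w}_\br(\chi+\Phi_\br)+f-\bar h .
\]
So $\chi$ is a supersolution for the disorder $F^{\rm w}_\br(\,\cdot+\Phi_\br)$ at the positive force $f-\bar h$. Conditioned on $h$, the functions $F^{\rm w}_\br$ are independent and their distributions are invariant under shifts of the argument. The shifted disorder therefore has the same distribution as $F^{\rm w}$, and almost surely no such $\chi$ exists. By symmetry $F_c\le\bar h$, which proves Eq.~(\ref{eqgauss}).

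\section{Decoupled channels}\label{secdecoupled}

Eq.~(\ref{eqmg}) contains no individual vortices and hence no dislocations. We now restore them in two steps.

\subsection{Prescribed phase slip}\label{secslip}

In Ref.~\onlinecite{Fangohr01} neighboring channels slip either by the glide of existing dislocations or by the creation and annihilation of pairs. To cover both mechanisms we let the longitudinal coordinates $x_i(t)$ of the vortices be arbitrary prescribed functions, independent of the pinning, with
\[
0<v_-\le\dot x_i\le v_+ .
\]
Different channels may have different velocities and line densities. The transverse coordinates start from given values and obey
\begin{equation}
\eta\dot y_i=\sum_jG_{ij}(t,y_j-y_i)-\partial_yV(x_i,y_i)+f .
\label{eqslip}
\end{equation}
The couplings change as the vortices change neighbors, and vanish for $|x_i-x_j|>b$. They may be nonlinear but must be restoring, $0\le\partial_yG_{ij}\le k_{ij}(t)$, with $\sum_jk_{ij}\le k$. We assume that $\sum_j|G_{ij}|$, evaluated at the initial transverse positions, is bounded uniformly in $i$ and $t$.

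The pinning potential is $V=\sum_nW_n(x-X_n,y)$. The strips $W_n$ are independent, vanish for $|x-X_n|>\xi$, and are each statistically homogeneous in $y$. We require $\partial_yV$ to be bounded and $\sum_n\max_y|\partial_y^2W_n|\le\kappa$ at every $x$. An example is a local spline through bounded random values on a grid, with an independent random offset for each column. All harmonics of the vortex density couple to $V$, including the time-dependent ones which are omitted from Eq.~(\ref{eqmg}).

Define $\mu$ by Eq.~(\ref{eqmudef}) from the mean displacement of any one vortex, and put
\[
v_*'=b(2k+\kappa)/\eta,\qquad\Gamma=kb+\kappa\xi .
\]
Then for all $f$ and all $\delta,t>0$
\begin{equation}
\frac{v_--v_*'}{\eta v_++\Gamma}\le\mu(f,\delta,t)\le\frac{v_++v_*'}{\eta v_--\Gamma},
\label{eqslipbound}
\end{equation}
where the upper bound requires $\eta v_->\Gamma$. For $v_->v_*'$ the mean response has no plateau at $f=0$ or at any other force. In this model the commensuration steps anticipated in Ref.~\onlinecite{Giamarchi96} are therefore absent as well.

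To prove Eq.~(\ref{eqslipbound}), let $V^\ell=\sum_nW_n(x-X_n,y+\ell(X_n))$, which has the same distribution as $V$. Let $\tilde y_i$ solve Eq.~(\ref{eqslip}) with potential $V^\ell$ and force $f$, and insert $\psi_i=\tilde y_i+\ell(x_i(t))$ into the equation with potential $V$. The tilt adds $\eta s\dot x_i$ to the friction. It changes the interaction by at most $skb$ and the pinning force by at most $s\kappa\xi$. So $\psi$ is a subsolution at force $f+s(\eta v_++\Gamma)$ and a supersolution at force $f+s(\eta v_--\Gamma)$.

The functions
\[
B_i^\pm=\exp\{\pm[x_i(t)-x_0-(v_\mp\mp v_*')t]/b\}
\]
satisfy $\eta\dot B^\pm_i\ge(2k+\kappa)B^\pm_i$, and $B^\pm_j\le eB^\pm_i$ for coupled vortices. Appendix~\ref{appcomparison} shows that Eq.~(\ref{eqcomp}) holds for such barriers.

For the lower bound take $s=\delta/(\eta v_++\Gamma)$ and $\ell=s(x-x_0+b)$. Initially $\ell(x_j)\le sbB_j^+$ for all $j$. For a given vortex $i$ and time $t$ we choose $x_0$ so that $B_i^+(t)=1$, and obtain
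\[
y_i^{f+\delta}(t)\ge\tilde y_i(t)+s(v_--v_*')t .
\]
For the upper bound take $s=\delta/(\eta v_--\Gamma)$ and $\ell=s(x-x_0-b)$. Initially $-\ell(x_j)\le sbB_j^-$, and the choice $B_i^-(t)=1$ gives
\[
y_i^{f+\delta}(t)\le\tilde y_i(t)+s(v_++v_*')t .
\]
Averaging these two inequalities yields Eq.~(\ref{eqslipbound}).

\subsection{Freely moving dislocations}\label{secfull}

Finally we consider the zero-temperature equation of motion used in the simulations,
\begin{equation}
\eta\dot\br_i=\eta{\bf v}+{\bf F}_i^{\rm vv}-\nabla V(\br_i),
\label{eqfull}
\end{equation}
with ${\bf v}=v(\cos\theta,\sin\theta)$. The transverse force is $f=\eta v\sin\theta$. Dislocations can now form and move freely, and vortices can change channels. There is no no-passing rule, and our conclusion is weaker.

We take $V$ smooth, with a distribution invariant under translations, rotations and reflections. The vortex-vortex force is smooth, respects the same symmetries and has range $b$. We assume
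\begin{gather*}
|{\bf F}_i^{\rm vv}|+|\nabla V|\le\eta v_0,\qquad\|\nabla\nabla V\|\le\kappa,\\
\sum_j\|\partial{\bf F}_i^{\rm vv}/\partial\br_j\|\le k .
\end{gather*}
A logarithmic interaction with a fixed smooth cut-off has these properties once it is rounded at the core and switched off smoothly at unphysically high local densities. The initial state is a finite piece of the hexagonal lattice $\{\br_j^0\}$, symmetric about the $x$-axis, with $\br_0^0={\bf 0}$. No constant below depends on its size, which can be sent to infinity at fixed $t$.

Let ${\bf D}(\theta,t)=\overline{\br_0(t)}$. The mean response to an initial plane-wave deformation is
\[
R^{\alpha\beta}(\bq)=\sum_jR_j^{\alpha\beta}e^{i\bq\cdot\br_j^0},\qquad
R_j^{\alpha\beta}=\overline{\partial r_0^\alpha(t)/\partial r_j^\beta(0)} .
\]
We measure the amplification of shear waves by
\begin{equation}
M(\theta,t)=\sup_q|R^{yy}(q,0)|+\sup_q|R^{yx}(0,q)| .
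\label{eqM}
\end{equation}
An infinite stable lattice without pinning has $M=1$. With $v_*''=2v_0+b(3k+\kappa)/\eta$, we show that for every $\epsilon>0$
\begin{equation}
|\partial_\theta D_y-D_x|\le(v_*''+\epsilon)\,t\,M(\theta,t)+C_\epsilon ,
\label{eqward}
\end{equation}
where $C_\epsilon$ is independent of $t$, $\theta$ and $v$.

We first derive a propagation bound of the Lieb--Robinson type.\cite{Lieb72} Fix $j$, and let $J_i=\partial\br_i(t)/\partial\br_j(0)$ and ${\bf z}_i=\br_i(t)-{\bf v}t-\br_j^0$. We have $|\dot{\bf z}_i|\le v_0$, and $|{\bf z}_i-{\bf z}_l|\le b$ for interacting vortices. By the linearized form of Eq.~(\ref{eqfull}), the quantity $\max_ie^{|{\bf z}_i|/b}\|J_i\|$ grows at a rate of at most $v_0/b+(ek+\kappa)/\eta$. It equals one at $t=0$. Since $|{\bf z}_0|\ge|\br_j^0|-v_0t$,
\begin{equation}
\|R_j\|\le\exp[(v_*''t-|\br_j^0|)/b].
\label{eqlr}
\end{equation}

Rotational invariance now takes the place of the tilt symmetry. Rotating the drive and the initial lattice together rotates ${\bf D}$. Differentiating this statement with respect to the angle gives
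\begin{equation}
\partial_\theta D_y-D_x=-\sum_j\left(R_j^{yy}x_j^0-R_j^{yx}y_j^0\right).
\label{eqrot}
\end{equation}
Up to a factor $i$, the two sums are the derivatives at $q=0$ of the two functions in Eq.~(\ref{eqM}).

Let $\rho=(v_*''+\epsilon)t$. By Eq.~(\ref{eqlr}) the sum of $(|\br_j^0|+\rho)\|R_j\|$ over $|\br_j^0|>\rho$ is at most $C(1+t)^2e^{-\epsilon t/b}$. These sites can therefore be dropped, both from Eq.~(\ref{eqrot}) and from $\rho M$, at the cost of a constant. For the remaining sites we use Bernstein's inequality:\cite{Boas54} a finite sum $P(q)=\sum_jP_je^{iq\lambda_j}$ with real $|\lambda_j|\le\rho$ satisfies $|P'(0)|\le\rho\sup_q|P(q)|$. Applying it to both sums proves Eq.~(\ref{eqward}).

By reflection symmetry $D_y(0,t)=0$, and by Eq.~(\ref{eqfull}) $|D_x-vt\cos\theta|\le v_0t$. Let $\hat M$ be the maximum of $M(\theta',t)$ over $0\le\theta'\le\theta$. Integrating Eq.~(\ref{eqward}) over the angle gives
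\begin{equation}
\left|\frac{D_y}{t}-\frac f\eta\right|\le\theta\left[v_0+(v_*''+\epsilon)\hat M+\frac{C_\epsilon}{t}\right].
\label{eqfullbound}
\end{equation}
Transverse pinning at an angle $\theta>0$ means that $D_y/t\to0$. It thus requires
\begin{equation}
\liminf_{t\to\infty}\hat M\ge\frac{v\,\theta^{-1}\sin\theta-v_0}{v_*''} .
\label{eqampl}
\end{equation}
The velocities $v_0$ and $v_*''$ do not depend on the drive. A threshold can therefore survive at high driving forces only if the mean amplitude of some shear wave grows by a factor of order $v$. We have not proved a bound on $M$, so for Eq.~(\ref{eqfull}) the absence of a threshold remains conditional. The quantity $M$ can be measured in a simulation.

\section{Conclusions}\label{secconclusions}

We have shown that the zero-temperature moving glass equation with bounded random pinning has no critical transverse force for $v>2\sqrt{c_x\kappa}/\eta$. Its transverse mobility lies between explicit positive bounds at high velocities, for arbitrarily small forces, and approaches the free value as the drive increases. The prediction of a threshold at all velocities\cite{Giamarchi96,LeDoussal98} is thus incorrect for the equation from which it was derived. Rare strong sites of a Gaussian potential contribute at most $C\exp(-C'v^2)$, in place of the predicted $v^{-2}$.

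The channels and the phase slip mechanisms found by Fangohr, Cox and de Groot\cite{Fangohr01} are not in question. However, the preservation of the channels does not imply that they are pinned: with restoring couplings and any prescribed phase slip, the mobility remains positive at high velocities. For the full vortex dynamics the same holds unless shear waves are strongly amplified.

We make no statement about velocities below $v_*$, where a true threshold may exist. Above $v_*$, Eq.~(\ref{eqcell}) suggests a direct numerical test: at fixed width and drive, the mean threshold should vanish at least as fast as the inverse length of the cell.

\appendix

\section{Comparison with a barrier}\label{appcomparison}

We prove Eq.~(\ref{eqcomp}) by the standard maximum principle argument. The mean value theorem gives $\cD(\psi-\chi)\le\tilde\kappa(\psi-\chi)$ with $|\tilde\kappa(\br,t)|\le\kappa$. Hence $z=\psi-\chi-B$ satisfies $\cD z\le\tilde\kappa z$, and $z\le0$ at $t=0$.

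Let $H=\epsilon e^{\Lambda t}(a^2+|\br|^2)$, with $\Lambda$ so large that $\cD H>\kappa H$. The function $z-H$ is negative at $t=0$. On a bounded time interval it is also negative at large $|\br|$, because $z$ is bounded above by a function of linear growth. If $z-H$ ever reaches zero, it does so for the first time at a spatial maximum, where $\cD(z-H)\ge0$. But there $z=H$, so that $\cD(z-H)<(\tilde\kappa-\kappa)H\le0$. This is a contradiction, and $\epsilon\to0$ gives $z\le0$. The argument is the same on the grid, since $\cL(z-H)\le0$ at a maximum.

For Eq.~(\ref{eqslip}) the difference $w_i=\psi_i-\chi_i$ obeys
\[
\eta\dot w_i\le\sum_j\tilde k_{ij}(w_j-w_i)+\tilde\kappa_iw_i ,
\]
with $0\le\tilde k_{ij}\le k_{ij}$ and $|\tilde\kappa_i|\le\kappa$. The barriers of Sec.~\ref{secslip} obey the opposite inequality, because $e-1<2$. The positive part of $z_i=w_i-B_i$ therefore satisfies
\[
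\eta z_i^+(t)\le\int_0^t\Big(\sum_jk_{ij}z_j^++\kappa z_i^+\Big)d\tau .
\]
The displacements are bounded on any interval $[0,T]$, so $Z(t)=\sup_iz_i^+(t)/(b+|x_i(0)|)$ is bounded there. Vortices which are coupled during this interval have $|x_i(0)-x_j(0)|\le b+v_+T$. Thus $Z(t)\le C\int_0^tZ\,d\tau$, and Gronwall's inequality gives $Z=0$.

\section{Static response to the strong sites}\label{appstrong}

Let $L(\bq)$ be the Fourier symbol of $\cL$. In the Brillouin zone $|{\rm Re}\,L|\ge C|\bq|^2$ and $|{\rm Im}\,L|=(\eta v/\xi)|\sin q_x\xi|$. In units with $\xi=1$ this gives $|L|^2\ge C(q_x^2+q_y^4)$ with $C>0$. We define
\begin{align*}
\Phi_\br&=\sum_{\br'}K_{\br\br'}(h_{\br'}-\bar h),\\
K_{\br\br'}&=\int\frac{d^2q}{(2\pi)^2}\,\frac{(e^{i\bq\cdot\br}-1)\,e^{-i\bq\cdot\br'}}{L(\bq)} .
\end{align*}
By Parseval's identity,
\[
\sum_{\br'}K_{\br\br'}^2\le C\!\int\! d^2q\,\frac{|e^{iq_xx}-1|^2+|e^{iq_yy}-1|^2}{q_x^2+q_y^4}\le C|\br| .
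\]
For the first term of the numerator we have dropped $q_y^4$. For the second we have integrated over $q_x$ first, which gives at most $\pi/q_y^2$.

The $h_\br$ are independent and have moments of all orders. The series for $\Phi_\br$ therefore converges almost surely, and $\overline{\Phi_\br^8}\le C(\sum_{\br'}K_{\br\br'}^2)^4\le C|\br|^4$. Since $\cL K_{\br\br'}=\delta_{\br\br'}$, we have $\cL\Phi=h-\bar h$. The probability that $|\Phi_\br|>\epsilon|\br|$ is at most $C\epsilon^{-8}|\br|^{-4}$, which is summable over the grid. By the Borel--Cantelli lemma $\Phi$ is almost surely untilted.

\end{document}
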